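\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\hh}{\mathfrak h}
\newcommand{\sH}{\mathsf H}
\newcommand{\sm}{\mathsf m}
\newcommand{\Trb}{\overline{\operatorname{Tr}}\,}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\Decl%
areMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\rank}{rank}
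\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\begin{document}

\title{Paramagnetism of the heat trace for Laplace type operators\\ with scalar and non-scalar symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a first order elliptic selfadjoint operator $\DD$, we bound the heat trace of $\DD^2$ from below in terms of the principal symbol alone. For the Dirac operator in an arbitrary Yang--Mills field on $\R^d$, the bound is the free heat trace. This proves the paramagnetic conjecture of Hogreve, Schrader and Seiler, in all dimensions and at all temperatures, when the scalar potential is absent or quadratic. At zero temperature, where the conjecture is known to fail in general, we give a necessary and sufficient condition on the potential. On compact manifolds, the lower bound in Weyl's law for the heat trace holds uniformly in the gauge field, and there is a uniform bound for non-scalar symbols too. For a constant symbol $g^{\mu\nu}u$, paramagnetism holds only if $u$ is scalar, and in dimension two we compute the exact infimum of the heat trace.
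\end{abstract}

\noindent{\it Keywords}: Heat kernel; Dirac operator; non minimal operator; paramagnetic inequality; spectral action

\section{Introduction}

Let $\DD$ be a formally selfadjoint elliptic differential operator of order one, with smooth coefficients, on a Hermitian vector bundle $E$ over a manifold of dimension $d$. Locally $\DD=-i\sigma^\mu\partial_\mu+V$, and
\begin{equation}
P:=\DD^2=-[u^{\mu\nu}\partial_\mu\partial_\nu+v^\nu\partial_\nu+w],\qquad u^{\mu\nu}=\tfrac12(\sigma^\mu\sigma^\nu+\sigma^\nu\sigma^\mu).
\end{equation}
We write $\sigma(\xi)=\sigma^\mu\xi_\mu$, and we do not require $\sigma(\xi)^2$ to be scalar. When $d$ is even, we assume that $E$ carries a selfadjoint involution $\Gamma$ which anticommutes with $\DD$. When $d$ is odd, we assume nothing more and put $\Gamma=1$. Such operators are called \emph{admissible}.

On a compact manifold, $\Tr e^{-tP}\sim\sum_r a_r(P)\,t^{r-d/2}$ as $t\downarrow0$, see \cite{Gilkey}. For non-scalar symbols, methods to compute the $a_r$ are given in \cite{AB,IM}, and more recently in \cite{BS}. This expansion is not uniform in $V$. Yet one-loop effective actions and the spectral action \cite{CC} involve the heat trace at finite $t$, and are then minimized or integrated over all $V$. One would thus like to know whether the positivity seen in the first coefficients, where the Yang--Mills action appears, holds for the heat trace itself. How small can $\Tr e^{-tP}$ be when $\sigma$ and $t$ are fixed and $V$ is arbitrary?

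The basic example is the following. Let $\gamma_1,\dots,\gamma_d$ be anticommuting Hermitian involutions of $\C^{r_d}$, where $r_d:=2^{\lfloor d/2\rfloor}$. On $L^2(\R^d,\C^{r_d}\otimes\C^N)$, put
\begin{equation}\label{dirac}
\DD=\DD_0+V,\qquad \DD_0=-i\textstyle\sum_\mu\gamma_\mu\partial_\mu ,
\end{equation}
with $\Gamma$ proportional to $\gamma_1\cdots\gamma_d$ when $d$ is even. A Yang--Mills field corresponds to $V=\sum_\mu\gamma_\mu\otimes A_\mu$ with Hermitian $A_\mu$, and $\DD^2$ is then the Pauli operator. For spinless particles, a gauge field always lowers the heat trace \cite{SimonD}. In 1978, Hogreve, Schrader and Seiler \cite{HSS} conjectured that spin reverses this effect:
\begin{equation}\label{HSS}
\Tr e^{-t(\DD^2+U)}\ \ge\ \Tr e^{-t(\DD_0^2+U)},
\end{equation}
where $U$ is a scalar potential. Lieb proved the corresponding inequality between ground state energies for a constant magnetic field (see \cite{AHS}), but Avron and Simon \cite{AS} showed that it fails for suitable fields and potentials. For $U=0$, which is the case of field theory, one consequence of \eqref{HSS} is known: the bound on fermion determinants, obtained from reflection positivity on the lattice \cite{BFS}. The second order in $A$ is studied in \cite{ILV}. On compact manifolds, the eigenvalue inequalities of Vafa and Witten \cite{VW,Atiyah,Moscovici} give a lower bound on the heat trace which is uniform in the field, with a non-optimal constant. We know of no proof of \eqref{HSS} for $U=0$ and general fields, in any dimension $d\ge2$.

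We prove the following.
\begin{itemize}
\item Inequality \eqref{HSS} holds for every admissible $V$ when $U$ is a positive definite quadratic form, and also when $U=0$, for periodic or compactly supported fields (Theorem \ref{thm-heat}).
\item For a confining $U$ with Hessian bounded above and ground state $e^{-\varphi}$, the zero temperature form of \eqref{HSS} holds for all fields if and only if the two lowest eigenvalues of $\Hess\varphi$ have a nonnegative sum (Theorem \ref{thm-ground}). It also holds for all convex confining potentials and for the hydrogen atom.
\item On a compact manifold, $t^{d/2}\Tr e^{-tP}$ has an asymptotic lower bound which depends only on $\sigma$. For twisted Dirac operators this bound is the Weyl constant (Theorem \ref{thm-compact}).
\item For the constant symbols $u^{\mu\nu}=g^{\mu\nu}u$ of \cite{IM}, paramagnetism fails as soon as $u$ is not scalar, and we find the optimal substitute for $d=2$ (Theorem \ref{thm-u}).
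\end{itemize}

Let us explain the strategy. As in \cite{IM}, we use the Volterra series, but we estimate all of its terms instead of computing the first ones. We couple $\DD$ to a Clifford valued potential and get a Callias type operator $Q$ \cite{Callias}, whose index does not depend on $V$. This index is the supertrace of $e^{-tQ^2}$. In the Volterra series of the supertrace most terms vanish, and H\"older's inequality bounds the others by the heat trace. For the free Dirac operator each of these bounds is an equality, so the result is sharp.

Several of the tools are classical. The use of an index to bound Dirac spectra uniformly in the field is the idea of \cite{VW}. The H\"older estimate is the one used for the JLO cocycle \cite{JLO,GS}. The index is computed by Witten's deformation \cite{Witten}. Callias potentials which blow up like a tangent, and pointwise bounds on the resulting zeroth order term, are familiar in scalar curvature comparison \cite{CZ}.

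In Section \ref{sec-super} we construct $Q$, and in Section \ref{sec-volterra} we estimate the series. Section \ref{sec-dirac} treats the operators \eqref{dirac} and Section \ref{sec-nonscalar} the non-scalar symbols. The limits of the method and some consequences for field theory are discussed in Section \ref{sec-method}.

\section{Reduction to a supertrace}\label{sec-super}

Let $\Omega$ be a $d$-dimensional manifold with a smooth positive density, and let $\DD$ be admissible on $\Omega$. We assume no completeness and no bound on the coefficients. Fix a smooth proper map $f=(f_1,\dots,f_d):\Omega\to\R^d$ such that, pointwise,
\begin{equation}\label{hyp}
\beta:=\sum_\mu\norm{\sigma(df_\mu)}\le C+\tfrac14\abs f^2 .
\end{equation}
Let $\hh$ be the completion of $C_c^\infty(\Omega,E)$ for the norm $(\norm{\DD\psi}^2+\norm{f\psi}^2+\norm\psi^2)^{1/2}$. For $\alpha>0$, we denote by $\DD^2+\alpha\abs f^2$ the selfadjoint operator defined by its quadratic form on $\hh$. By ellipticity, Rellich's theorem and the properness of $f$, the embedding $\hh\subset L^2$ is compact.

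Put $m_d:=2^{\lceil d/2\rceil}$, so that $m_dr_d=2^d$. On $\C^{m_d}$ we choose anticommuting Hermitian involutions: $c_1,\dots,c_d$ if $d$ is even, in which case we set $c_0:=1$, and $c_0,c_1,\dots,c_d$ if $d$ is odd. Let $\epsilon$ be a Hermitian involution proportional to $c_0c_1\cdots c_d$. On $E\otimes\C^{m_d}$ define
\begin{equation}
Q:=\DD\otimes c_0+\sum_\mu f_\mu\Gamma\otimes c_\mu,\qquad \Theta:=\Gamma\otimes\epsilon .
\end{equation}
Then $Q\Theta=-\Theta Q$. Since $[\DD,f_\mu]=-i\sigma(df_\mu)$,
\begin{equation}\label{square}
Q^2=(\DD^2+\abs f^2)\otimes1+B,\qquad B:=\sum_\mu b(df_\mu)\otimes e_\mu ,
\end{equation}
where $b=i\Gamma\sigma$ and $e_\mu=c_\mu$ if $d$ is even, while $b=\sigma$ and $e_\mu=-ic_0c_\mu$ if $d$ is odd. In both cases $b(\xi)$ is Hermitian with norm $\norm{\sigma(\xi)}$, the $e_\mu$ are anticommuting Hermitian involutions, and each term of $B$ commutes with $\Theta$. In particular $\norm{B(x)}\le\beta(x)$. Nontrivial monomials in the generators are traceless, so
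\begin{equation}\label{selection}
\tr(\epsilon\, e_{\mu_1}\cdots e_{\mu_k})=0\quad\text{unless each of $1,\dots,d$ occurs an odd number of times.}
\end{equation}

We write $\ind Q$ for the trace of $\Theta$ on $\Ker Q$. If $z$ is a nondegenerate zero of $f$, let $Q_z$ be the operator built in the same way on $T_z\Omega$, from the constant coefficient operator $\sigma(z,-i\partial)$ and the linear map $df(z)$. The next result is proved in the Appendix.

\begin{proposition}\label{prop-index}
Assume \eqref{hyp}.

i) $Q$ is essentially selfadjoint on $C_c^\infty$. Its closure has domain $\hh\otimes\C^{m_d}$ and compact resolvent.

ii) If all zeros of $f$ are nondegenerate, then $\ind Q=\sum_{f(z)=0}\ind Q_z$.
\end{proposition}

The domain of $Q_z$ is $\{\psi\in H^1:\abs x\psi\in L^2\}$. As a Fredholm operator on this space, $Q_z$ depends continuously on the symbol and on the basis $df_\mu(z)$. Moreover, conjugation by $1\otimes i\epsilon c_1$ changes $f_1$ into $-f_1$ and $\Theta$ into $-\Theta$. Hence
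\[
\nu(\sigma):=\abs{\ind Q_z}
\]
is independent of the basis, locally constant in $z$, and invariant under homotopies of admissible symbols. We call it the \emph{degree} of $\sigma$. Clearly $\nu(\sigma\otimes1_n)=n\,\nu(\sigma)$.

\begin{lemma}\label{lem-dirac}
Let $\DD$ be as in \eqref{dirac}. The sign of $\epsilon$ can be chosen so that the following holds whenever $f=\nabla\varphi$. Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $\Hess\varphi(x)$.

i) The eigenvalues of $B(x)$ on $\Ker(\Theta-1)$ are the numbers $-\Delta\varphi(x)+2\sum_{a\in I}\lambda_a$, where $I\subset\{1,\dots,d\}$ has even cardinality.

ii) If $x$ is a nondegenerate zero of $f$, then $\ind Q_x=N\operatorname{sign}(\lambda_1\cdots\lambda_d)$. In particular, $\nu(\sigma)=N$.
\end{lemma}

\begin{proof}
Let $(n_a)$ be an orthonormal basis of eigenvectors and $J_a:=b(n_a)\otimes\sum_\mu(n_a)_\mu e_\mu$. Then $B(x)=\sum_a\lambda_aJ_a$. The $J_a$ are commuting involutions, because both of their factors anticommute. Their product does not depend on the orthonormal basis and equals $\pm\Theta$. We fix the sign of $\epsilon$ by $\Theta=\prod_a(-J_a)$, which gives i).

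Any nonempty product of distinct $J_a$ is traceless, so each of the $2^d$ joint eigenspaces has dimension $N$. In the coordinates of the basis $(n_a)$, $Q_x^2=\sum_a(-\partial_a^2+\lambda_a^2y_a^2+\lambda_aJ_a)$. Its kernel is a Gaussian times the joint eigenspace $J_a=-\operatorname{sign}\lambda_a$, whence ii).
\end{proof}

\section{Estimate of the Volterra series}\label{sec-volterra}

\begin{proposition}\label{prop-volterra}
Let $K\ge0$ be selfadjoint with $\Tr e^{-tK}<\infty$, let $\Gamma$ be unitary and let $B_1,\dots,B_d$ be bounded, all on the same Hilbert space. Then
\[
\abs[\Big]{\Tr\big[(\Gamma\otimes\epsilon)\,e^{-t(K\otimes1+\sum_\mu B_\mu\otimes e_\mu)}\big]}\le m_d\prod_{\mu=1}^d\sinh(t\norm{B_\mu})\;\Tr e^{-tK}.
\]
\end{proposition}

\begin{proof}
Put $\varrho:=e^{-tK}$, and let $\Delta_k=\{0\le s_k\le\dots\le s_1\le1\}$, which has volume $1/k!$. The Volterra series of the trace on the left is
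\begin{equation}\label{series}
\sum_{k\ge0}(-t)^k\sum_{\mu_1,\dots,\mu_k}\tr(\epsilon\,e_{\mu_1}\cdots e_{\mu_k})\int_{\Delta_k}ds\,\Tr\big[\Gamma\varrho^{1-s_1}B_{\mu_1}\varrho^{s_1-s_2}\cdots B_{\mu_k}\varrho^{s_k}\big].
\end{equation}
The exponents of $\varrho$ add up to one. By H\"older's inequality for Schatten norms, the operator in the last bracket has trace norm at most $\norm{B_{\mu_1}}\cdots\norm{B_{\mu_k}}\Tr\varrho$. In particular the series converges in trace norm. There are $k!/(n_1!\cdots n_d!)$ words of length $k$ in which each letter $\mu$ occurs $n_\mu$ times. By \eqref{selection}, the modulus of \eqref{series} is thus at most
\[
m_d\,\Tr\varrho\sum_{n_1,\dots,n_d\text{ odd}}\ \prod_\mu\frac{(t\norm{B_\mu})^{n_\mu}}{n_\mu!}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm-master}
Let $\DD$ be admissible on $\Omega$, and let $f:\Omega\to\R^d$ be a diffeomorphism with $\norm{\sigma(df_\mu)}\le L_\mu$. Then, for all $t>0$,
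\begin{equation}\label{master}
\Tr e^{-t(\DD^2+\abs f^2)}\ \ge\ r_d\,\nu(\sigma)\prod_{\mu=1}^d\frac1{2\sinh(tL_\mu)} .
\end{equation}
\end{theorem}

\begin{proof}
We may assume that the left side is finite. Here $B$ is bounded, so \eqref{square} is an equality of selfadjoint operators and $e^{-tQ^2}$ is trace class. Since $Q$ anticommutes with $\Theta$, its nonzero spectrum does not contribute to the supertrace, and $\Tr\Theta e^{-tQ^2}=\ind Q$. By Proposition \ref{prop-index}, $\abs{\ind Q}=\nu(\sigma)$. Now apply Proposition \ref{prop-volterra} with $B_\mu=b(df_\mu)$.
\end{proof}

We will remove the potential with the Golden--Thompson inequality \cite[Chapter 8]{SimonT}: for nonnegative selfadjoint $X,Y$ and their form sum,
\begin{equation}\label{GT}
\Tr e^{-t(X+Y)}\le\Tr\big(e^{-tY/2}e^{-tX}e^{-tY/2}\big).
\end{equation}

\section{The case of Dirac operators}\label{sec-dirac}

In this section $\DD=\DD_0+V$ is as in \eqref{dirac}. The matrix function $V$ is smooth and Hermitian, anticommutes with $\Gamma$ if $d$ is even, and is otherwise arbitrary. The operator $\DD$ is essentially selfadjoint \cite{Chernoff}. We denote by $k_t(x)$ the matrix trace of the kernel $e^{-t\DD^2}(x,x)$. For $V=0$ it equals $k^0_t:=r_dN(4\pi t)^{-d/2}$.

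\subsection{Main result for the heat trace}

For an admissible operator on a flat torus $\T$ and a function $h\ge0$, we denote by $\Trb h(\DD^2)$ the average of $\Tr h\big((\DD+\sigma(p))^2\big)$ over $p$ in the dual torus. By Bloch theory, this is the trace per fundamental cell of the operator lifted to $\R^d$.

\begin{theorem}\label{thm-heat}
Let $d\ge1$ and $t>0$.

i) For all $\omega_1,\dots,\omega_d>0$ and $U=\sum_\mu\omega_\mu^2x_\mu^2$,
\[
\Tr e^{-t(\DD^2+U)}\ \ge\ \Tr e^{-t(\DD_0^2+U)}.
\]
For a Yang--Mills field and $d\ge2$, equality holds if and only if the curvature vanishes.

ii) For all $y\in\R^d$ and $\omega>0$,
\[
\Big(\frac{t\omega^2}\pi\Big)^{d/2}\int_{\R^d}k_t(x)\,e^{-t\omega^2\abs{x-y}^2}dx\ \ge\ k_t^0\,\Big(\frac{t\omega}{\sinh t\omega}\Big)^d .
\]

iii) Let $W$ be any Hermitian bundle of rank $N$ over a flat torus $\T$, and let $\DD$ be admissible on $\C^{r_d}\otimes W$ with symbol $\gamma\otimes1$. Then $\Trb e^{-t\DD^2}\ge k_t^0\,\abs\T$, with equality for flat connections.

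iv) If $V$ has compact support, then $\Tr\big(e^{-t\DD^2}-e^{-t\DD_0^2}\big)\ge0$.
\end{theorem}

\begin{proof}
i) Apply Theorem \ref{thm-master} with $f_\mu=\omega_\mu x_\mu$. By Lemma \ref{lem-dirac}, the right side of \eqref{master} is $r_dN\prod_\mu(2\sinh t\omega_\mu)^{-1}$, which is the free trace.

A flat connection on $\R^d$ is gauge equivalent to zero, so it gives equality. Conversely, assume equality, and put $b_\mu:=b(dx^\mu)$ and $\varrho:=e^{-t(\DD^2+U)}$. All H\"older bounds used in \eqref{series} are then saturated. In particular
\[
\abs[\big]{\Tr[\Gamma\varrho^{1-s_1}b_1\varrho^{s_1-s_2}\cdots b_d\varrho^{s_d}]}=\Tr\varrho
\]
almost everywhere on $\Delta_d$. The left side is continuous on $\Delta_d$, as one sees by approximating the factor with the largest exponent by finite rank operators. Take $s_1=1/2$ and $s_2=\dots=s_d=0$. Since $b_2\cdots b_d\Gamma$ is a unimodular multiple of $b_1$, we get $\Tr[\varrho^{1/2}b_1\varrho^{1/2}b_1]=\Tr\varrho$. By the equality case of the Cauchy--Schwarz inequality, $b_1$ commutes with $\varrho$. The same holds for every $b_\mu$, and these generate $\End(\C^{r_d})$. In
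\begin{equation}\label{pauli}
\DD^2=\sum_\mu(-i\partial_\mu+A_\mu)^2+c(F),\qquad c(F):=-i\sum_{\mu<\nu}\gamma_\mu\gamma_\nu\otimes F_{\mu\nu},
\end{equation}
the term $c(F)$ must therefore commute with $\End(\C^{r_d})$. The $\gamma_\mu\gamma_\nu$ are traceless and linearly independent, so $F=0$.

ii) Translate, apply i) with all $\omega_\mu=\omega$, and use \eqref{GT}.

iii) The lift of $W$ to $\R^d$ is trivial, so $\DD$ lifts to an operator \eqref{dirac}, possibly with unbounded $V$. Its function $k_t$ is periodic, and the integral of $k_t$ over a cell is $\Trb e^{-t\DD^2}$. Let $\omega\to0$ in ii).

iv) Let $k_t^\ell$ correspond to the periodization of $V$ with large period $\ell$. We recall a consequence of finite propagation speed \cite{CGT}. If two operators \eqref{dirac} agree on the ball of radius $R$ about $x$, and their coefficients obey fixed $C^\infty$ bounds, then their heat kernels at $(x,x)$ differ by $O(R^{-\infty})$. Hence $k_t-k_t^0$ decays rapidly, and $k_t^\ell-k_t=O(\ell^{-\infty})$ uniformly on $[-\ell/2,\ell/2]^d$. By iii),
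\[
\int_{\R^d}(k_t-k_t^0)=\lim_{\ell\to\infty}\int_{[-\ell/2,\ell/2]^d}(k_t^\ell-k_t^0)\ge0 .
\]
Finally, $e^{-t\DD^2}-e^{-t\DD_0^2}$ is trace class by Duhamel's formula, and its trace is the integral on the left.
\end{proof}

A rotation preserves the form \eqref{dirac}, so i) covers all positive definite quadratic forms.

\subsection{Main result for the ground state}

Let $d\ge2$. For a scalar potential $U$, put
\[
\EE(\DD,U):=\inf\Big\{\norm{\DD\psi}^2+\int U\abs\psi^2\ :\ \psi\in H^1_{\rm loc},\ \norm\psi=1\Big\}.
\]
Thus $\EE(\DD_0,U)$ is the ground state energy of $-\Delta+U$. We call a smooth function $\varphi$ \emph{$2$-convex} if, at every point, the sum of the two lowest eigenvalues of $\Hess\varphi$ is nonnegative.

\begin{proposition}\label{prop-convex}
Let $\varphi$ be $2$-convex with bounded Hessian, and assume that $\varphi$ and $\abs{\nabla\varphi}$ tend to $+\infty$ at infinity. Then $\EE(\DD,\abs{\nabla\varphi}^2-\Delta\varphi)\le0$.
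\end{proposition}

\begin{proof}
The map $f=\nabla\varphi$ is proper and satisfies \eqref{hyp}. Its degree is $1$. Indeed, for large $R$, the gradient flow retracts $\R^d$ onto the compact set $\{\varphi\le R\}$, and $f$ points outwards on the boundary of this set, so the Poincar\'e--Hopf theorem applies.

Subtracting a regular value from $f$ changes $Q$ by a bounded odd operator, and does not change the index. Hence $\ind Q=N>0$, by Proposition \ref{prop-index} and Lemma \ref{lem-dirac} ii). So there is $\psi\ne0$ with $Q\psi=0$ and $\Theta\psi=\psi$. By $2$-convexity, the sum of any even number of eigenvalues of $\Hess\varphi$ is nonnegative. Lemma \ref{lem-dirac} i) and \eqref{square} then give
\[
0=\norm{Q\psi}^2\ge\norm{\DD\psi}^2+\int(\abs{\nabla\varphi}^2-\Delta\varphi)\abs\psi^2 .
\]
One of the nonzero components of $\psi$ along $\C^{m_d}$ is a suitable test section.
\end{proof}

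\begin{theorem}\label{thm-ground}
Let $U$ be smooth, with Hessian bounded above, and let $U\to+\infty$ at infinity. Let $e^{-\varphi}$ be the normalized ground state of $-\Delta+U$. The following are equivalent:

i) $\EE(\DD,U)\le\EE(\DD_0,U)$ for all $N$ and all admissible $V$;

ii) the same inequality holds for $N=1$ and all compactly supported vector potentials $A$;

iii) $\varphi$ is $2$-convex.
\end{theorem}

\begin{proof}
Put $\EE_0:=\EE(\DD_0,U)$, so that $U-\EE_0=\abs{\nabla\varphi}^2-\Delta\varphi$. Obviously i) implies ii).

\emph{iii) implies i).} By the Feynman--Kac formula, with $\zeta$ a Brownian bridge,
\[
e^{-\varphi(x)}=\frac{e^{\EE_0}}{(4\pi)^{d/2}}\int dy\,e^{-\varphi(y)}\,\mathbb E\exp\Big(-\tfrac14\abs{x-y}^2-\int_0^1U\big((1-s)x+sy+\zeta_s\big)\,ds\Big).
\]
For a large constant $C$, each integrand multiplied by $e^{C\abs x^2}$ is log-convex in $x$. An integral of log-convex functions is log-convex, so $\Hess\varphi\le2C$. By $2$-convexity, $\Hess\varphi$ is then bounded and $\Delta\varphi\ge0$. Thus $\abs{\nabla\varphi}^2\ge U-\EE_0\to\infty$. Also $\varphi\to\infty$, because the ground state vanishes at infinity. Proposition \ref{prop-convex} applies.

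\emph{ii) implies iii).} We use second order perturbation theory, together with a weighted Bochner formula as in \cite{HS}. Put $d\sm:=e^{-2\varphi}dx$. Multiplication by $e^{\varphi}$ transforms $-\Delta+U-\EE_0$ into $L:=-\Delta+2\nabla\varphi\cdot\nabla$ on $L^2(\sm)$. The kernel of $L$ consists of the constants, and $L^{-1}$ is compact on their orthogonal complement. We let $L$ act componentwise on differential forms. Let $\delta$ be the adjoint of $d$ in $L^2(\sm)$, and let $\sH$ be the extension of $\Hess\varphi$ to forms as a derivation. Then
\begin{equation}\label{bochner}
d\delta+\delta d=L+2\sH .
\end{equation}

Let $A$ be a real compactly supported $1$-form and $F=dA$. Assume that $\delta A=0$ and $\int F\,d\sm=0$. By \eqref{pauli}, for the field $gA$ the operator $\DD^2+U-\EE_0$ becomes
\[
L+g\,\big(-2iA\cdot\nabla+c(F)\big)+g^2\abs A^2 .
\]
The term of order $g$ has zero compression to the constant spinors. So the lowest $r_d$ eigenvalues are $g^2$ times those of the matrix
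\[
\mathcal M:=\norm A^2_\sm-[F,L^{-1}F],\qquad\text{where}\quad[F,F']:=\tfrac12\int\big(c(F)c(F')+c(F')c(F)\big)\,d\sm ,
\]
up to $O(g^3)$. By the Clifford relations, $[F,F']$ is the scalar $\langle F,F'\rangle_\sm$ whenever $F\wedge F'=0$.

Now take $G:=da\wedge dx^2$ with $a\in C_c^\infty$ real, and $A:=\delta G$. Then $\delta A=0$, and $F=LG+2\sH G$ by \eqref{bochner}. The condition $\int F\,d\sm=0$ reads
\begin{equation}\label{constraint}
\int\sH G\,d\sm=0 .
\end{equation}
We have $G\wedge LG=0$, since both forms are divisible by $dx^2$, and $G\wedge\sH G=\frac12\sH(G\wedge G)=0$. Hence, under \eqref{constraint},
\begin{align*}
\norm A^2_\sm&=\langle G,LG\rangle_\sm+2\langle G,\sH G\rangle_\sm,\\
[F,L^{-1}F]&=\langle G,LG\rangle_\sm+4\langle G,\sH G\rangle_\sm+4[\sH G,L^{-1}\sH G].
\end{align*}
Therefore
\begin{equation}\label{M}
\mathcal M=-2\langle G,\sH G\rangle_\sm-4[\sH G,L^{-1}\sH G].
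\end{equation}

Suppose that $\varphi$ is not $2$-convex. After a rotation, $\partial_1^2\varphi+\partial_2^2\varphi<0$ on the support of some real $\chi\in C_c^\infty$, $\chi\neq0$. Let $J=1+d(d-1)/2$ and
\[
a=\chi\sum_{j=1}^J\tau_j\,\frac{\sin(jkx_1)}{jk},\qquad\sum_j\tau_j^2=1 .
\]
Condition \eqref{constraint} consists of $J-1$ linear equations, so for each $k$ we can choose $\tau$ to satisfy it. As $k\to\infty$,
\[
G=\chi\sum_j\tau_j\cos(jkx_1)\,dx^1\wedge dx^2+O(1/k).
\]
Thus $\sH G$ tends weakly to zero, and the last term of \eqref{M} tends to zero by compactness of $L^{-1}$. The first term tends to $-\int\chi^2(\partial_1^2\varphi+\partial_2^2\varphi)\,d\sm>0$. So $\mathcal M$ is positive definite for large $k$, and the field $gA$ violates ii) for small $g\ne0$.
\end{proof}

\begin{corollary}\label{cor-convex}
The inequality $\EE(\DD,U)\le\EE(\DD_0,U)$ holds for every admissible $V$ in the following cases.

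i) $U:\R^d\to(-\infty,+\infty]$ is convex, lower semicontinuous, and tends to $+\infty$ at infinity. This includes the Dirichlet problem in a bounded convex domain.

ii) $d=3$ and $U=-Z/\abs x$ with $Z>0$. Thus no magnetic field raises the ground state energy $-Z^2/4$ of the Pauli hydrogen atom.
\end{corollary}

\begin{proof}
i) The functions $U_k(x):=\inf_y(U(y)+k\abs{x-y}^2)$ are convex, tend to infinity, satisfy $\Hess U_k\le2k$, and increase to $U$. Mollification approximates $U_k$ uniformly by smooth functions with the first three properties. The ground state of a convex potential is log-concave \cite[Theorem 6.1]{BL}. Theorem \ref{thm-ground} therefore gives $\EE(\DD,U_k)\le\EE(\DD_0,U_k)\le\EE(\DD_0,U)$.

Assume the last number is finite, and let $\psi_k$ realize $\EE(\DD,U_k)$ up to $1/k$. The $\psi_k$ are bounded in $H^1_{\rm loc}$, and $\int U_1\abs{\psi_k}^2$ is bounded. So a subsequence converges in $L^2$ to a unit section $\psi$. By lower semicontinuity, $\norm{\DD\psi}^2+\int U_j\abs\psi^2\le\EE(\DD_0,U)$ for each $j$. Let $j\to\infty$.

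ii) For $\eta>0$ put $\rho:=(\abs x^2+\eta^2)^{1/2}$ and $\theta:=\eta^2/\rho^2$. The convex function $\varphi=\frac Z2\rho+\frac\eta2\abs x^2$ satisfies the hypotheses of Proposition \ref{prop-convex}, and
\[
\abs{\nabla\varphi}^2\ge\tfrac{Z^2}4(1-\theta),\qquad\Delta\varphi=\tfrac Z\rho\big(1+\tfrac\theta2\big)+3\eta,\qquad\tfrac1{\abs x}\ge\tfrac1\rho\big(1+\tfrac\theta2+\tfrac{3\theta^2}8\big).
\]
Hence
\[
\abs{\nabla\varphi}^2-\Delta\varphi-\big(U+\tfrac{Z^2}4\big)\ge\tfrac{3Z}{8\eta}\,\theta^{5/2}-\tfrac{Z^2}4\,\theta-3\eta .
\]
The infimum of the right side over $0<\theta\le1$ tends to $0$ with $\eta$.
\end{proof}

\section{The case of non-scalar symbols}\label{sec-nonscalar}

\subsection{A uniform Weyl bound on compact manifolds}

Let $M$ be compact, connected and without boundary, and let $\sigma$ be the symbol of an admissible operator on $E\to M$. Define a continuous positive density and its total mass by
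\[
v_\sigma(x):=\sup\big\{\abs{\xi_1\wedge\dots\wedge\xi_d}\ :\ \xi_\mu\in T_x^*M,\ \norm{\sigma(x,\xi_\mu)}\le1\big\},\qquad\Vol_\sigma(M):=\int_Mv_\sigma .
\]
This is Gromov's mass$^*$ volume \cite{Gromov} of the Finsler metric dual to $\norm{\sigma(x,\cdot)}$. When $\sigma(\xi)^2=\abs\xi_g^2$, it is the Riemannian volume, by Hadamard's inequality. Put
\[
Z_\sigma(t):=\inf\frac{\Tr e^{-t\DD^2}}{\rank W},
\]
where the infimum runs over all Hermitian bundles $W$ and all admissible operators $\DD$ on $E\otimes W$ with symbol $\sigma\otimes1$.

\begin{theorem}\label{thm-compact}
For every admissible symbol,
\[
\liminf_{t\downarrow0}\ (4\pi t)^{d/2}Z_\sigma(t)\ \ge\ r_d\,\nu(\sigma)\Vol_\sigma(M).
\]
For the Dirac symbol of a Riemannian spin manifold, $(4\pi t)^{d/2}Z_\sigma(t)\to r_d\Vol(M)$.
\end{theorem}

\begin{proof}
Fix $\eta,\tau\in(0,1)$. By continuity, $M$ has a finite cover by charts $O_j$ on which $\norm{\sigma(dx^\mu)}\le1$ and $\abs{dx}\ge(1-\eta)v_\sigma$. Let $(\chi_j)$ be a subordinate partition of unity. Choose $\ell>0$ such that, for $y\in\operatorname{supp}\chi_j$, the cube $\Omega_y:=\{\abs{x^\mu-y^\mu}<\pi\ell/2\}$ is relatively compact in $O_j$. These choices depend only on $\sigma$ and $\eta$. Put
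\[
\omega:=\tau/t,\qquad\Lambda:=\omega\ell^2/2,\qquad\kappa:=\sqrt t/\tau ,
\]
and take $t$ so small that $\Lambda\ge2$. Let $\DD$ act on $E\otimes W$, with $\rank W=n$.

\emph{The inequality on a cube.} On $\Omega_y$, let $f_\mu:=\omega\ell\tan\big((x^\mu-y^\mu)/\ell\big)$. This is a diffeomorphism onto $\R^d$, with $df_\mu=(\omega+f_\mu^2/2\Lambda)\,dx^\mu$. So \eqref{hyp} holds, $\abs{\ind Q}=n\nu(\sigma)$, and
\[
B=B^0+R,\qquad B^0:=\omega\sum_\mu b(dx^\mu)\otimes e_\mu,\qquad\norm{R(x)}\le\abs f^2/2\Lambda .
\]
For $\abs s\le\Lambda$, the operator $H_s:=\DD^2+\abs f^2+B^0+sR$ is defined by a closed form on $\hh\otimes\C^{m_d}$. It commutes with $\Theta$, and $H_s\ge\DD^2+\frac12\abs f^2-d\omega$. Also $H_1=Q^2$.

Let $\phi_\pm(s)$ be the trace of $e^{-tH_s}$ on $\Ker(\Theta\mp1)$, and let $T_\alpha:=\Tr e^{-t(\DD^2+\alpha\abs f^2)}$ on $\Omega_y$, which is finite by \eqref{Talpha} below. The functions $\phi_\pm$ are convex, being suprema of sums $\sum_ie^{-t\langle\psi_i,H_s\psi_i\rangle}$ over orthonormal families. On $[-\Lambda,\Lambda]$ they take values between $0$ and $m_de^{d\tau}T_{1/2}$. Hence
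\[
\abs{\phi_\pm(1)-\phi_\pm(0)}\le m_de^{d\tau}T_{1/2}/\Lambda .
\]
Now $\phi_+(1)-\phi_-(1)=\ind Q$, while Proposition \ref{prop-volterra} applies to $\phi_+(0)-\phi_-(0)$. We obtain
\begin{equation}\label{cube}
n\,\nu(\sigma)\le m_d\big[(\sinh\tau)^d\,T_1+2e^{d\tau}\Lambda^{-1}T_{1/2}\big].
\end{equation}

\emph{Averaging over the cubes.} Let $k_t\ge0$ be the density on $M$ given by the trace of $e^{-t\DD^2}(x,x)$. We have $\hh\subset H^1(M)$ and $\abs f\ge\omega\abs{x-y}$. Consider the potential on $M$ equal to $\alpha\omega^2\abs{x-y}^2$ on $\Omega_y$ and to a constant outside. Apply the min-max principle and \eqref{GT}, then let the constant tend to infinity. Since $t\omega^2=\kappa^{-2}$, this gives
\begin{equation}\label{Talpha}
T_\alpha\le\int_{\Omega_y}e^{-\alpha\abs{x-y}^2/\kappa^2}\,k_t(x).
\end{equation}
The $\chi_j$ are Lipschitz, so for $\alpha\in\{\frac12,1\}$ and $x\in O_j$,
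\[
\int\chi_j(y)\,e^{-\alpha\abs{x-y}^2/\kappa^2}dy\le(\pi\kappa^2/\alpha)^{d/2}\big(\chi_j(x)+C\kappa\big).
\]
Multiply \eqref{cube} by $\chi_j(y)\,dy$, integrate, and sum over $j$:
\[
(1-\eta)\,n\,\nu(\sigma)\Vol_\sigma(M)\le m_d(\pi\kappa^2)^{d/2}(1+C'\kappa)\big[(\sinh\tau)^d+2^{1+d/2}e^{d\tau}\Lambda^{-1}\big]\Tr e^{-t\DD^2}.
\]
The constant $C'$ does not depend on $W$, $\DD$ or $t$. We have $m_d(\pi\kappa^2)^{d/2}=(4\pi t)^{d/2}/(r_d\tau^d)$, and both $\kappa$ and $\Lambda^{-1}$ tend to $0$ with $t$. So the lower limit in the statement is at least
\[
(1-\eta)\,(\tau/\sinh\tau)^d\,r_d\,\nu(\sigma)\Vol_\sigma(M).
\]
Let $\eta,\tau\to0$.

For the Dirac symbol $\nu(\sigma)=1$, and the opposite bound follows from Weyl's law for one fixed operator.
\end{proof}

\subsection{\texorpdfstring{The example $u^{\mu\nu}=g^{\mu\nu}u$}{The example g u}}

Let $W$ be a Hermitian bundle of rank $N$ over a flat torus $\T$, and let $u$ be a smooth positive invertible section of $\End(W)$. We consider the admissible operators on $\C^{r_d}\otimes W$ with symbol $\sigma(\xi)=\gamma(\xi)\otimes u^{1/2}$. Then $P=\DD^2$ has $u^{\mu\nu}=g^{\mu\nu}u$, which is the main example of \cite{IM}. A homotopy from $u$ to $1$ shows that $\nu(\sigma)=N$. Also $v_\sigma=\norm u^{-d/2}\abs{dx}$, so the bound of Theorem \ref{thm-compact} involves the largest eigenvalue of $u$, while $a_0(P)$ involves $\tr u^{-d/2}$. The next result shows that some loss with respect to $a_0(P)$ is unavoidable.

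\begin{theorem}\label{thm-u}
i) Let $d\ge2$, let $W$ be trivial and $u$ constant. Then, for all $t>0$,
\begin{equation}\label{upper}
\inf_V\ \Trb e^{-t\DD^2}\ \le\ \frac{r_dN\abs\T}{(4\pi t)^{d/2}}\Big(\frac1N\tr u^{-1/2}\Big)^d .
\end{equation}
Consequently, $V=0$ minimizes $\Trb e^{-t\DD^2}$ if and only if $u$ is scalar.

ii) Let $d=2$, with arbitrary $W$ and $u$. For every $V$ and every convex $h:[0,\infty)\to[0,\infty)$,
\begin{equation}\label{lower}
\Trb h(\DD^2)\ \ge\ \frac1{2\pi N\abs\T}\Big(\int_\T\tr u^{-1/2}\Big)^2\int_0^\infty h(\lambda)\,d\lambda .
\end{equation}
In particular, \eqref{upper} is an equality when $d=2$.
\end{theorem}

\begin{proof}
Put $a:=u^{1/2}$.

i) Let $\varkappa:=N^{-1}\tr a^{-1}$. The discrete Fourier transform of an eigenbasis of $a$ is an orthonormal basis $(w_j)$ with $\langle w_j,a^{-1}w_j\rangle=\varkappa$ for all $j$. Let $\pi_j$ be the projection onto $w_j$, and $p_j:=(j\lambda,0,\dots,0)$ with $\lambda>0$. We choose the constant $V$ for which $\DD$ is the Fourier multiplier
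\[
\DD(p)=a^{1/2}\Big(\sum_j\gamma(p-p_j)\otimes\pi_j\Big)a^{1/2}.
\]
Then $\Trb e^{-t\DD^2}=\abs\T(2\pi)^{-d}\int\tr e^{-t\DD(p)^2}dp$.

On the set where $p_j$ is the nearest of the points $p_i$, write $p=p_j+q$. There $\abs{\DD(p)}\ge\abs q/\norm{a^{-1}}$, which gives a Gaussian bound uniform in $\lambda$. For fixed $q\ne0$ and $\lambda\to\infty$,
\[
\DD(p_j+q)^{-1}\to\gamma(q)^{-1}\otimes a^{-1/2}\pi_ja^{-1/2}.
\]
The limit has $r_d$ nonzero eigenvalues, all of modulus $\varkappa/\abs q$. So $\tr e^{-t\DD(p_j+q)^2}\to r_de^{-t\abs q^2/\varkappa^2}$, and dominated convergence gives \eqref{upper}.

For $V=0$ the trace is $r_d\abs\T(4\pi t)^{-d/2}\tr a^{-d}$. By strict convexity of $x^d$, this exceeds the right side of \eqref{upper} unless $a$ is scalar. If $a$ is scalar, $V=0$ is a minimizer by Theorem \ref{thm-heat} iii).

ii) We use a Hermitian form which is a finite time version of Quillen's curvature form \cite{Quillen}. Identify $p$ with a complex number. For suitable $\gamma_1,\gamma_2$,
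\[
\DD+\sigma(p)=\begin{pmatrix}0&D_p^*\\D_p&0\end{pmatrix},\qquad D_p=D+pa ,
\]
where $D$ acts on sections of $W$. Write $P_+=D_p^*D_p$ and $P_-=D_pD_p^*$, and let $\operatorname{av}$ be the average over the dual torus. For sections $X,Y$ of $\End(W)$, put
\[
q_t(X,Y):=\operatorname{av}\int_0^1ds\,\Tr\big[e^{-stP_+}Y^*e^{-(1-s)tP_-}X\big].
\]

Since $\partial_{\bar p}D_p=0$ and $\partial_{\bar p}D_p^*=a$, Duhamel's formula gives
\begin{align*}
\partial_{\bar p}\big(e^{-tP_+}D_p^*\big)&=e^{-tP_+}a-\int_0^tdr\,e^{-rP_+}aP_-e^{-(t-r)P_-}\\
&=\frac d{dt}\int_0^tdr\,e^{-rP_+}a\,e^{-(t-r)P_-}.
\end{align*}
The function $p\mapsto\Tr[e^{-tP_+}D_p^*X]$ is periodic, because a shift of $p$ by the dual lattice is a conjugation by a scalar exponential. The average of its $\bar p$-derivative vanishes, so $t\,q_t(X,a)$ is independent of $t$. Its limit at $t=0$ is given by the leading symbols $e^{-stu\abs\xi^2}$ of the heat operators. For $X\in\{1,a\}$ we find
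\[
t\,q_t(X,a)=\frac1{4\pi^2}\int_\T dx\int_{\R^2}d\xi\,\tr\big(e^{-u\abs\xi^2}aX\big)=\frac1{4\pi}\int_\T\tr(a^{-1}X).
\]
With $I:=\int_\T\tr a^{-1}$ and $X_0:=1-\frac I{N\abs\T}\,a$, it follows that
\begin{equation}\label{pyth}
q_t(1,1)=q_t(X_0,X_0)+\frac{I^2}{4\pi N\abs\T\,t}.
\end{equation}

Let $(\psi_j)$ and $(\psi'_k)$ be orthonormal eigenbases of $P_+$ and $P_-$, with eigenvalues $\lambda_j$ and $\lambda_k'$. Then $q_t(X,X)$ is the Laplace transform of the positive measure $\mathsf n_X$ defined by
\[
\int h\,d\mathsf n_X=\operatorname{av}\sum_{j,k}\abs{\langle\psi'_k,X\psi_j\rangle}^2\int_0^1h\big(s\lambda_j+(1-s)\lambda'_k\big)\,ds .
\]
By \eqref{pyth} and the injectivity of the Laplace transform, $\mathsf n_1\ge I^2(4\pi N\abs\T)^{-1}d\lambda$. For convex $h$, the integral in $s$ is at most $\frac12(h(\lambda_j)+h(\lambda'_k))$. By Parseval's identity, $\int h\,d\mathsf n_1\le\frac12\Trb h(\DD^2)$, which proves \eqref{lower}.
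\end{proof}

\section{About the method}\label{sec-method}

\subsection{On the hypotheses}

The grading cannot be dropped in even dimension: adding $m\Gamma$ to $\DD_0$ multiplies the heat operator by $e^{-tm^2}$. In odd dimension, a mass term has the same effect for the symbol $\gamma\oplus(-\gamma)$, whose degree is zero. So the lower bounds do have a topological origin.

The heat trace cannot be replaced by the counting function. For $d=2$ and a constant magnetic field $F_{12}>0$, the number of states of $\DD^2$ per unit area below $\lambda<2F_{12}$ is $F_{12}/2\pi$, whereas the free value is $\lambda/2\pi$. On the other hand, \eqref{lower} with $u=1$ shows that in dimension two the first Riesz mean is already paramagnetic.

\subsection{Application to quantum field theory}

Let $A$ be a compactly supported Yang--Mills field on $\R^d$ and $\mathcal S_A(t):=\Tr(e^{-t\DD^2}-e^{-t\DD_0^2})$. The expansion of this quantity starts with the Yang--Mills action \cite{Gilkey}:
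\[
\mathcal S_A(t)=\frac{r_d\,t^2}{3(4\pi t)^{d/2}}\int\sum_{\mu<\nu}\tr F_{\mu\nu}^2+O(t^{3-d/2}).
\]
Theorem \ref{thm-heat} states that $\mathcal S_A(t)\ge0$ for all $t$, however strong the field. Integration against a positive measure in $t$ has three consequences.

\begin{itemize}
\item If the cutoff function is completely monotone, the spectral action of $A$, taken relative to the free one, is nonnegative. So $A=0$ is a global minimum.
\item For $m>0$, we have $\int_0^\infty e^{-tm^2}\mathcal S_A(t)\,dt\ge0$. This integral is the change in the trace of $(\DD^2+m^2)^{-1}$. Thus every external gauge field increases the total fermion condensate.
\item The logarithm of the fermion determinant with proper time cutoff $t_0$,
\[
-\frac12\int_{t_0}^\infty e^{-tm^2}\mathcal S_A(t)\,\frac{dt}t,
\]
is nonpositive in every dimension. For $d\le3$ one can let $t_0\to0$, which gives the continuum form of the inequality of \cite{BFS} without a lattice approximation.
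\end{itemize}

\section{Conclusion}

The heat trace of $\DD^2$ dominates an index, through an estimate of the whole Volterra series which does not involve the lower order terms of $\DD$. For Dirac operators this estimate is sharp. It gives the paramagnetic inequality at every temperature for vanishing and quadratic potentials, and the optimal constant in the heat trace form of the Vafa--Witten bound. The same auxiliary operator identifies the potentials for which the ground state is paramagnetic. For non-scalar symbols a uniform bound persists, but the free operator need not be the minimizer.

Two questions are not settled here. For the potentials of Theorem \ref{thm-ground}, $2$-convexity of $\varphi$ is necessary for \eqref{HSS} to hold at all $t$. We do not know whether it is sufficient, even for a convex non-quadratic $U$. We also do not know whether \eqref{upper} is an equality when $d\ge3$.

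\appendix
\section{Appendix}

We prove Proposition \ref{prop-index}. By \eqref{hyp} and \eqref{square}, for compactly supported $\psi\in H^1$,
\begin{equation}\label{coercive}
\norm{Q\psi}^2\ge\norm{\DD\psi}^2+\tfrac34\norm{f\psi}^2-C\norm\psi^2 ,
\end{equation}
and there is a similar upper bound. So the closure $\bar Q$ of $Q$ has domain $\hh\otimes\C^{m_d}$, on which \eqref{coercive} remains true. This domain embeds compactly in $L^2$.

\subsection{Selfadjointness}

Let $\psi\in L^2$ with $Q\psi\in L^2$ in the sense of distributions. By ellipticity, $\psi\in H^1_{\rm loc}$. We must show that $\psi$ is in the domain of $\bar Q$. For $k\ge1$, put $g_k:=\min(1,k/\abs f)$. Since $\norm{\sigma(d\abs f)}\le\beta$,
\begin{equation}\label{cutoff}
\norm{\sigma(dg_k)}\le\Big(\frac Ck+\frac k4\Big)1_{\{\abs f>k\}}.
\end{equation}
For $\eta>0$, the section $(g_k-\eta)_+\psi$ has compact support. Since \eqref{cutoff} is bounded, it converges to $g_k\psi$ in the graph norm as $\eta\to0$. So $g_k\psi$ is in the domain of $\bar Q$.

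On $\{\abs f>k\}$ we have $g_k\abs f=k$. Hence \eqref{coercive} and \eqref{cutoff} give
\[
\tfrac{\sqrt3}2\norm{fg_k\psi}\le\norm{Q\psi}+C'\norm\psi+\tfrac14\norm{fg_k\psi},
\]
with $C'$ independent of $k$. By monotone convergence, $f\psi\in L^2$. Then
\[
\norm{\sigma(dg_k)\psi}\le\tfrac Ck\norm\psi+\tfrac14\norm{1_{\{\abs f>k\}}f\psi}\to0,
\]
so $g_k\psi\to\psi$ in the graph norm. This proves i).

\subsection{Localization of the index}

For $\lambda\ge1$, let $Q_\lambda$ be the operator associated with $\lambda f$. This map satisfies \eqref{hyp} with the constant $\lambda C$. The $Q_\lambda$ form a continuous family of Fredholm operators on a fixed domain, so their index is constant. Estimate \eqref{coercive} becomes
\begin{equation}\label{scaled}
\lambda^{-1}\norm{Q_\lambda\psi}^2\ge\lambda^{-1}\norm{\DD\psi}^2+\tfrac34\lambda\norm{f\psi}^2-C\norm\psi^2 .
\end{equation}

Let $Q_*:=\bigoplus_zQ_z$, the sum being over the finitely many zeros of $f$. Let $\theta>0$ be smaller than the lowest nonzero eigenvalue of $Q_*^2$. Denote by $\mathcal F_\lambda^\pm$ the spectral subspace of $\lambda^{-1}Q_\lambda^2$ for $[0,\theta]$ in $\Ker(\Theta\mp1)$. Then $\ind Q=\dim\mathcal F_\lambda^+-\dim\mathcal F^-_\lambda$. It suffices to show that, for large $\lambda$, $\dim\mathcal F^\pm_\lambda$ equals the dimension $n_\pm$ of $\Ker Q_*\cap\Ker(\Theta\mp1)$.

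Near each zero, use $f$ as coordinates and trivialize $E$ unitarily, with $\Gamma$ constant. Absorb the density into the sections, and dilate the coordinates by $\sqrt\lambda$. The coefficients of $\lambda^{-1/2}Q_\lambda$ then converge locally uniformly to those of $Q_z$.

Since $C_c^\infty$ is a core for $Q_*$, there is an $n_\pm$-dimensional space of test sections of parity $\pm$ on which $\norm{Q_*\psi}^2\le\frac\theta2\norm\psi^2$. Transplanting it to $\Omega$ and using the min-max principle, we get $\dim\mathcal F_\lambda^\pm\ge n_\pm$ for large $\lambda$.

Conversely, suppose that $\mathcal F^\pm_\lambda$ contains an orthonormal family of $n_\pm+1$ sections along a sequence $\lambda\to\infty$. By \eqref{scaled}, their squared norms outside $\{\abs f\le R/\sqrt\lambda\}$ are $O(R^{-2})$, uniformly in $\lambda$. After dilation they are bounded in $H^1_{\rm loc}$, by the local elliptic estimate. So a subsequence converges in $L^2$ to an orthonormal family of parity $\pm$. By weak lower semicontinuity and part i), its span lies in the domain of $Q_*$ and satisfies $\norm{Q_*\psi}^2\le\theta\norm\psi^2$. This contradicts the choice of $\theta$, and ii) is proved. \qed

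\end{document}
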